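\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\title{Cofilling profiles of the simplex in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every minimal $d$-uniform hypergraph of density $\alpha$ has a coboundary of density at least $\frac{d+1}{d}\alpha-O_d(\alpha^2)$. Both the constant $\frac{d+1}{d}$ and the order of the error term are best possible. This settles a problem of Matou\v{s}ek and Wagner, who proved the cases $d=2,3$. The proof averages thinned vertex cuts.

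We also express the coefficient of $\alpha^2$ through the smallest density at which the basic cofilling bound is tight one dimension lower. For $d=3$ this gives the cofilling profile $\frac43\alpha-2\alpha^2+O(\alpha^3)$, in agreement with the conjectured formula.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that no cut of a graph contains more edges than non-edges. How many triples of vertices must span an odd number of edges? This question and its analogues for hypergraphs arise in the homology of random complexes~\cite{LM,MeW} and in Gromov's work on heavily covered points~\cite{Gromov}.

A \emph{$d$-graph} $F$ on an $n$-element set $V$ is a family of $d$-subsets of $V$, called edges. Its density is $\|F\|\coloneqq|F|/\binom nd$. The \emph{coboundary} $\delta F$ is the $(d+1)$-graph formed by the $(d+1)$-sets that contain an odd number of edges of $F$. We call $F$ \emph{minimal} if $|F|\le|F'|$ whenever $\delta F'=\delta F$. For $d=2$ this is the cut condition above. The \emph{cofilling profile} of the simplex is
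\[
\ph_d(\alpha)\coloneqq\liminf_{n\to\infty}\ \min\big\{\|\delta F\| : F\text{ is a minimal $d$-graph on $n$ vertices, }\|F\|\ge\alpha\big\}.
\]
This function is non-decreasing, and $\ph_1(\alpha)=2\alpha(1-\alpha)$ for $\alpha\le1/2$. Linial and Meshulam~\cite{LM}, Meshulam and Wallach~\cite{MeW}, and Gromov~\cite{Gromov} proved the \emph{basic bound} $\ph_d(\alpha)\ge\alpha$. The cases of equality for graphs were studied by Kozlov~\cite{Kozlov}.

For an upper bound, split $V$ into one class of size $\sigma n$ and $d$ classes of size $(1-\sigma)n/d$, where $\sigma\le1/(d+1)$. The complete $d$-partite $d$-graph on the small class and $d-1$ of the other classes is minimal, and its coboundary is complete $(d+1)$-partite. Matou\v{s}ek and Wagner~\cite{MW} conjectured that this construction is optimal.

\begin{conjecture}[Matou\v{s}ek and Wagner~\cite{MW}]\label{conj}
If $0<\sigma\le\frac1{d+1}$ and $\alpha=d!\,\sigma\left(\frac{1-\sigma}{d}\right)^{d-1}$, then
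\[
\ph_d(\alpha)=\frac{d+1}{d}\,\alpha(1-\sigma).
\]
\end{conjecture}

They proved that $\ph_2(\alpha)\ge\frac32\alpha-O(\alpha^2)$ and $\ph_3(\alpha)\ge\frac43\alpha-O(\alpha^2)$. Using flag algebras, Kr\'al', Mach and Sereni obtained a bound for graphs that beats the basic one for all $0<\alpha<2/9$.

\begin{theorem}[Kr\'al', Mach and Sereni~\cite{KMS}]\label{thm:KMS}
For every $\alpha\in[0,2/9]$ we have $\ph_2(\alpha)\ge\frac34\alpha\left(3-\sqrt{1+8\alpha}\right)$.
\end{theorem}

Matou\v{s}ek and Wagner singled out the first-order part of their conjecture. They expected a positive answer, but anticipated that extending their argument beyond $d=3$ would be highly technical.

\begin{problem}[Matou\v{s}ek and Wagner~\cite{MW}]\label{prob}
Is it true for every $d$ that $\ph_d(\alpha)\ge\frac{d+1}{d}\alpha-o(\alpha)$ as $\alpha\to0$?
\end{problem}

We are not aware of a published solution for any $d\ge4$. Our main result solves the problem for all $d$, with an explicit error term.

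\begin{theorem}\label{thm:main}
For every $d\ge1$ and $\alpha>0$,
\[
\ph_d(\alpha)\ \ge\ \frac{d+1}{d}\,\alpha\left(1-(4d)^d\alpha\right).
\]
\end{theorem}

Together with the construction above, this gives $\ph_d(\alpha)=\frac{d+1}{d}\alpha-\Theta_d(\alpha^2)$. The coefficient of $\alpha^2$ turns out to be governed by the following parameter.

\begin{definition}
A number $\beta>0$ is \emph{$d$-tight} if there is a sequence of minimal $d$-graphs $F$, with the number of vertices tending to infinity, along which both $\|F\|$ and $\|\delta F\|$ tend to $\beta$. Let $\gamma_d$ be the infimum of the $d$-tight numbers.
\end{definition}

We have $\gamma_1=1/2$, and Theorem~\ref{thm:KMS} together with the construction gives $\gamma_2=2/9$. In general
\begin{equation}\label{eq:gamma}
\frac{2}{(d+1)(4d)^d}\ \le\ \gamma_d\ \le\ \frac{d!}{(d+1)^d}.
\end{equation}
The upper bound is the construction with $\sigma=1/(d+1)$, and the lower bound is proved in Section~\ref{sec:main}.

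\begin{theorem}\label{thm:second}
For every $d\ge2$, as $\alpha\to0$,
\[
\ph_d(\alpha)=\frac{d+1}{d}\,\alpha\left(1-\frac{\alpha}{d\,\gamma_{d-1}}\right)+o(\alpha^2).
\]
Moreover, $\ph_3(\alpha)=\frac43\alpha-2\alpha^2+O(\alpha^3)$.
\end{theorem}

Thus Conjecture~\ref{conj} is correct up to $O(\alpha^3)$ for $d=3$. For general $d$, it is correct up to $o(\alpha^2)$ if and only if $\gamma_{d-1}$ attains the upper bound in~\eqref{eq:gamma}. Appendix A contains a stability version, which describes the nearly extremal $d$-graphs. The upper bound in Theorem~\ref{thm:second} is the following proposition, proved in Section~\ref{sec:prelim}.

\begin{proposition}\label{prop:upper}
If $d\ge2$ and $0<\alpha\le\gamma_{d-1}/3$, then
$\ph_d(\alpha)\le\frac{d+1}{d}\,\alpha\left(1-\frac{\alpha}{d\,\gamma_{d-1}}\right)$.
\end{proposition}

The original reason to study $\ph_d$ is the next theorem. For affine maps it is a quantitative form of the selection lemma of Boros and F\"uredi~\cite{BF} and B\'ar\'any~\cite{Barany}.

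\begin{theorem}[Gromov~\cite{Gromov}, see {\cite[Proposition 4]{MW}}]
For every continuous map from the $(n-1)$-dimensional simplex to $\mathbb R^d$, some point lies in the images of at least $(\Gamma_d-o(1))\binom n{d+1}$ faces of dimension $d$, where
\[
\Gamma_d\coloneqq\ph_d\Big(\tfrac12\,\ph_{d-1}\big(\tfrac13\,\ph_{d-2}(\cdots\tfrac1d\,\ph_1(\tfrac1{d+1})\cdots)\big)\Big).
\]
\end{theorem}

The basic bound gives $\Gamma_d\ge\frac{2d}{(d+1)(d+1)!}$, and estimates for $\ph_2$ and $\ph_3$ improve this by a bounded factor only. Matou\v{s}ek and Wagner observed that their construction limits the possible gain to a factor of order $d$. Theorem~\ref{thm:main} attains this limit, and so determines $\Gamma_d$ up to a constant factor.

\begin{corollary}\label{cor:gromov}
As $d\to\infty$, we have $\Gamma_d\ge\left(\frac15-o(1)\right)\frac1{d!}$.
\end{corollary}

Our method comes from the work of Balogh, Chen and Lidick\'y~\cite{BCL} on making clique-free graphs bipartite. Their Appendix D, whose proof they credit to ChatGPT, improves on the average of the vertex cuts $(N(x),V\setminus N(x))$ by also using cuts built from neighborhoods that are thinned according to degrees. The basic bound is likewise an average over vertex cuts, with links in place of neighborhoods. We thin these links. Every edge receives a core of one or two vertices, selected by degrees, and is left out of the links of its core vertices. A core of size $k$ replaces the factor $d+1$ in the averaging by $d+1-k$, and we pay only where edges with different cores meet.

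Sorting the edges of a cochain by subsets of large degree is an established device, see Matou\v{s}ek and Wagner~\cite{MW}, Kaufman, Kazhdan and Lubotzky~\cite{KKL}, and Evra and Kaufman~\cite{EK}. The way we remove one dense link at a time resembles the spread approximations of Kupavskii and Zakharov~\cite{KZ}. The only outside result used in our proofs is Theorem~\ref{thm:KMS}, and only for the value of $\gamma_2$ and the statement about $\ph_3$.

We do not prove the exact formula in Conjecture~\ref{conj}. By Theorem~\ref{thm:second}, any proof of it, even for small $\alpha$, has to solve the following problem.

\begin{problem}
Is $\gamma_d=d!/(d+1)^d$ for every $d\ge3$?
\end{problem}

Section~\ref{sec:prelim} collects basic facts and proves Proposition~\ref{prop:upper}. Section~\ref{sec:cuts} establishes the inequality for thinned vertex cuts, and Section~\ref{sec:small} applies it when all degrees are small. Theorem~\ref{thm:main} and Corollary~\ref{cor:gromov} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:second} in Section~\ref{sec:second}.

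\section{Preliminary}\label{sec:prelim}

\subsection{Definitions and Notation}

We write $F+G$ for the symmetric difference. The operator $\delta$ is linear with respect to $+$, and $\delta\delta G=\emptyset$. The \emph{degree} of a set $J$ is the number of edges containing $J$. The \emph{link} of a vertex $x$ is $F(x)\coloneqq\{e\setminus\{x\}:x\in e\in F\}$. For a nonempty $d$-graph $F$ on $n$ vertices,
\begin{equation}\label{eq:normalize}
\frac{\|\delta F\|}{\|F\|}=\frac{(d+1)\,|\delta F|}{(n-d)\,|F|}.
\end{equation}
For disjoint $d$-graphs $A$ and $B$, let $b(A,B)$ be the number of $(d+1)$-sets that contain both an edge of $A$ and an edge of $B$. Every member of $\delta A\cap\delta B$ is such a set, hence
\begin{equation}\label{eq:union}
|\delta(A\cup B)|\ge|\delta A|+|\delta B|-2b(A,B).
\end{equation}
If a vertex set $S$ meets every edge of $A$ and no edge of $B$, then each set counted by $b(A,B)$ consists of an edge of $B$ and a vertex of $S$. In that case
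\begin{equation}\label{eq:cover}
b(A,B)\le|S|\,|B|.
\end{equation}

The next lemma is standard, see~\cite{MW}. We include the short proof.

\begin{lemma}\label{lem:basic}
Let $F$ be a $d$-graph on a set $V$ of $n>d$ vertices.\\
(i) If $F$ is minimal, then every $A\subseteq F$ is minimal.\\
(ii) Suppose that $d\ge2$, $F$ is minimal and all its edges contain $v$. Then $L=F(v)$ is a minimal $(d-1)$-graph on $V\setminus\{v\}$, and $|\delta F|=|\delta L|$, where $\delta L$ is taken in $V\setminus\{v\}$.\\
(iii) If $F$ is minimal, then $(d+1)|\delta F|\ge n|F|$. In particular $\|\delta F\|\ge\|F\|$.\\
(iv) If $d\ge2$ and $\delta F=\emptyset$, then $F=\delta G$ for some minimal $(d-1)$-graph $G$.
\end{lemma}

\begin{proof}
(i) If $\delta A'=\delta A$, then $F+A+A'$ has coboundary $\delta F$ and at most $|F|-|A|+|A'|$ edges. Hence $|A'|\ge|A|$.

(ii) Adding $v$ to every edge of a $(d-1)$-graph on $V\setminus\{v\}$ adds $v$ to every edge of its coboundary. Both assertions follow.

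For (iii) and (iv) we use the identity $F+\delta(F(x))=(\delta F)(x)$. To check it, note that a $d$-set containing $x$ lies in neither side. A $d$-set $\rho$ avoiding $x$ lies in either side exactly when $\rho\cup\{x\}$ contains an odd number of edges of $F$. So $(\delta F)(x)$ has the same coboundary as $F$. If $F$ is minimal, summing $|(\delta F)(x)|\ge|F|$ over $x$ gives (iii). If $\delta F=\emptyset$, then $F=\delta(F(x))$, and a smallest $G$ with $\delta G=F$ gives (iv).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}

We modify the construction of Matou\v{s}ek and Wagner by allowing an arbitrary link for the vertices of the small class. Let $L$ be a minimal $(d-1)$-graph on a set $W$. Let $Z$ be disjoint from $W$ with $|Z|\le|W|/d$, and define a $d$-graph on $Z\cup W$ by
\[
F\coloneqq\{\{u\}\cup\rho:u\in Z,\ \rho\in L\}.
\]
A $(d+1)$-set with two vertices in $Z$ contains zero or two edges of $F$, and one with no vertex or at least three vertices in $Z$ contains none. Therefore $\delta F=\{\{u\}\cup\tau:u\in Z,\ \tau\in\delta L\}$. Here and below, coboundaries of hypergraphs on $W$ are taken in $W$.

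\begin{claim}
$F$ is minimal.
\end{claim}

\begin{proof}
Suppose that $\delta F'=\delta F$, and let $H$ consist of the edges of $F'$ inside $W$. Then $\delta H=\emptyset$. By Lemma~\ref{lem:basic} (iii) and (iv), we have $H=\delta G$ for a $(d-1)$-graph $G$ on $W$ with $|H|\ge|W||G|/d$. For $u\in Z$ put $L_u\coloneqq\{\rho\subseteq W:\rho\cup\{u\}\in F'\}$. Comparing $\delta F'$ and $\delta F$ on the sets whose only vertex in $Z$ is $u$ gives $\delta L_u+H=\delta L$. Thus $\delta(L_u+G)=\delta L$, and $|L_u|+|G|\ge|L|$ by the minimality of $L$. Consequently
\[
|F'|\ge|H|+\sum_{u\in Z}|L_u|\ge\Big(\frac{|W|}{d}-|Z|\Big)|G|+|Z||L|\ge|F|.\qedhere
\]
\end{proof}

Let $\beta$ be $(d-1)$-tight, and let $L$ run through a sequence witnessing this. Fix $0<\sigma<1/(d+1)$ and take $|Z|=\lfloor\sigma|W|/(1-\sigma)\rfloor$. Then
\[
\|F\|\to a(\sigma)\coloneqq d\beta\sigma(1-\sigma)^{d-1}
\qquad\text{and}\qquad
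\|\delta F\|\to\frac{d+1}{d}\,a(\sigma)(1-\sigma).
\]
The function $a$ increases on $[0,1/(d+1)]$ from $0$ to $\beta\left(\frac d{d+1}\right)^d>\beta/3\ge\alpha$. So $\alpha=a(\sigma_0)$ for some $\sigma_0<1/(d+1)$, and $\sigma_0\ge\alpha/(d\beta)$. Letting $\sigma$ decrease to $\sigma_0$, we obtain
\[
\ph_d(\alpha)\le\frac{d+1}{d}\,\alpha(1-\sigma_0)\le\frac{d+1}{d}\,\alpha\Big(1-\frac{\alpha}{d\beta}\Big).
\]
Finally let $\beta\to\gamma_{d-1}$. \qed

\section{Thinned vertex cuts}\label{sec:cuts}

All our lower bounds rest on the following inequality. For $k=0$ it is the basic bound. For $k=1$ it holds with equality for the construction above, with one part for each vertex of $Z$, whenever $d|\delta L|=|W||L|$.

\begin{lemma}\label{lem:cuts}
Let $d\ge2$ and $0\le k\le d$, and let $F$ be a minimal $d$-graph on $n$ vertices. Suppose that $F$ is partitioned into $A_1,\dots,A_s$, and that for each $i$ all edges of $A_i$ contain a common $k$-set $J_i$. Then
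\[
(n-k)|F|\ \le\ (d+1-k)|\delta F|+2k\sum_{i=1}^{s}b(A_i,\,A_{i+1}\cup\dots\cup A_s).
\]
\end{lemma}

\begin{proof}
For $e\in A_i$ we call $J(e)\coloneqq J_i$ the \emph{core} of $e$. For each vertex $x$ define
\[
G_x\coloneqq\{e\setminus\{x\}:e\in F,\ x\in e\setminus J(e)\}
\qquad\text{and}\qquad
F_x\coloneqq F+\delta G_x.
\]
Since $\delta F_x=\delta F$, minimality gives $|F_x|\ge|F|$. We will sum this over all $x$.

Let $\rho$ be a $d$-set containing $x$. No member of $G_x$ contains $x$, so $\rho\in\delta G_x$ if and only if $\rho\setminus\{x\}\in G_x$. Hence $\rho\in F_x$ if and only if $\rho\in F$ and $x\in J(\rho)$. In total, these sets contribute $k|F|$ to $\sum_x|F_x|$.

Now let $\rho$ be a $d$-set avoiding $x$, and put $T=\rho\cup\{x\}$. The members of $G_x$ inside $\rho$ correspond to the edges $e\subset T$ with $x\in e\setminus J(e)$. The only $d$-subset of $T$ avoiding $x$ is $\rho$, and if $\rho$ is an edge, then $x\notin J(\rho)$. Therefore
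\begin{equation}\label{eq:parity}
T\setminus\{x\}\in F_x\quad\Longleftrightarrow\quad\big|\{e\in F:e\subset T,\ x\notin J(e)\}\big|\text{ is odd}.
\end{equation}
For a $(d+1)$-set $T$, let $N(T)$ be the number of $x\in T$ for which this number is odd. We have shown that
\begin{equation}\label{eq:sum}
n|F|\le\sum_x|F_x|=k|F|+\sum_TN(T).
\end{equation}

Let $p(T)$ be the number of parts $A_i$ having an edge inside $T$. If $p(T)=0$, then $N(T)=0$. We claim that otherwise
\begin{equation}\label{eq:local}
N(T)\le(d+1-k)\,\mathbf 1[T\in\delta F]+2k\,(p(T)-1).
\end{equation}

Suppose that $p(T)=1$, so that all edges inside $T$ have the same core $J\subset T$. The number in~\eqref{eq:parity} is zero for $x\in J$. For the other $d+1-k$ vertices of $T$ it is the number of all edges inside $T$. So~\eqref{eq:local} holds with equality.

Suppose that $p(T)\ge2$. If $T\in\delta F$, then $N(T)\le d+1\le(d+1-k)+2k$. If $T\notin\delta F$, then $T$ contains an even number of edges, so every vertex counted by $N(T)$ lies in the core of one of them. Thus $N(T)\le kp(T)\le2k(p(T)-1)$. This proves~\eqref{eq:local}.

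A set $T$ with $p(T)\ge1$ is counted by $b(A_i,A_{i+1}\cup\dots\cup A_s)$ for exactly $p(T)-1$ indices $i$. Substituting~\eqref{eq:local} into~\eqref{eq:sum} completes the proof.
\end{proof}

\section{The case when all degrees are small}\label{sec:small}

If no vertex has large degree, then we can find cores of size two that rarely change between neighboring edges. This gives more expansion than Theorem~\ref{thm:main} requires.

\begin{lemma}\label{lem:small}
Let $d\ge2$ and $\lambda>0$. If $R$ is a minimal $d$-graph on $n$ vertices in which every vertex has degree less than $\lambda^{d-1}/d!$, then
\[
(d-1)|\delta R|\ge(n-2-4\lambda)|R|.
\]
\end{lemma}

\begin{proof}
We first show that every nonempty $G\subseteq R$ has a nonempty subfamily $A$ whose edges share two vertices and which satisfies $b(A,G\setminus A)\le\lambda|A|$.

Let $M_j$ be the largest degree of a $j$-set in $G$. Since $M_d=1$,
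\[
\prod_{j=2}^d\frac{jM_{j-1}}{M_j}=d!\,M_1<\lambda^{d-1}.
\]
Hence $jM_{j-1}<\lambda M_j$ for some $2\le j\le d$. Take a $j$-set $J$ of degree $M_j$, and let $A$ consist of the edges of $G$ containing $J$. A set $T$ counted by $b(A,G\setminus A)$ contains $J$, and it contains an edge of $G$ that does not contain $J$. That edge is $T\setminus\{v\}$ for some $v\in J$, and it contains $J\setminus\{v\}$. As $v$ and this edge determine $T$,
\[
b(A,G\setminus A)\le jM_{j-1}<\lambda M_j=\lambda|A|.
\]

Starting from $R$, remove such subfamilies $A_1,A_2,\dots,A_s$ one after another until no edge is left. Then $\sum_ib(A_i,A_{i+1}\cup\dots\cup A_s)\le\lambda|R|$, and Lemma~\ref{lem:cuts} with $k=2$ gives the result.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We begin with a decomposition that will be used again in Section~\ref{sec:second}. Let $d\ge2$, let $F$ be a minimal $d$-graph on $n$ vertices, and let $c\in\{4,8\}$. Put
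\[
\lambda\coloneqq\frac n{cd}\qquad\text{and}\qquad\Delta\coloneqq\frac{\lambda^{d-1}}{d!}.
\]
As long as the remaining $d$-graph has a vertex of degree at least $\Delta$, choose a vertex $v_i$ of maximum degree in it, and remove the family $A_i$ of remaining edges that contain $v_i$. This produces a partition
\[
F=A_1\cup\dots\cup A_t\cup R,\qquad|A_1|\ge\dots\ge|A_t|\ge\Delta,
\]
where all vertex degrees in $R$ are less than $\Delta$. Every union of parts is minimal by Lemma~\ref{lem:basic} (i). Since $|F|\le\|F\|n^d/d!$, we have
\begin{equation}\label{eq:t}
t\le\frac{|F|}{\Delta}\le(cd)^{d-1}\|F\|\,n.
\end{equation}
For $s\le t$ let $H_s\coloneqq A_1\cup\dots\cup A_s$. The vertex $v_i$ lies in every edge of $A_i$ and in no edge of a later part. So Lemma~\ref{lem:cuts} with $k=1$, together with~\eqref{eq:cover}, gives
\begin{equation}\label{eq:H}
d\,|\delta H_s|\ge(n-1)|H_s|-2\sum_{i<j\le s}|A_j|.
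\end{equation}
Lemma~\ref{lem:small} and $2d/(d-1)\le4$ give
\begin{equation}\label{eq:R}
d\,|\delta R|\ge\Big(\frac{d-4/c}{d-1}\,n-4\Big)|R|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $d=1$ the theorem follows from the formula for $\ph_1$. Let $d\ge2$, and use the decomposition with $c=4$. By~\eqref{eq:H} and~\eqref{eq:R},
\[
d\,|\delta H_t|\ge(n-1-2t)|H_t|\qquad\text{and}\qquad d\,|\delta R|\ge(n-4)|R|.
\]
By~\eqref{eq:cover} we have $b(H_t,R)\le t|R|$. Now~\eqref{eq:union} and~\eqref{eq:t} yield
\[
d\,|\delta F|\ge(n-4-2dt)|F|\ge\Big(1-\frac{(4d)^d}{2}\|F\|-\frac4n\Big)n|F|.
\]
By~\eqref{eq:normalize}, every minimal $d$-graph on $n$ vertices therefore satisfies
\begin{equation}\label{eq:finite}
\|\delta F\|\ge\frac{d+1}{d}\,\|F\|\Big(1-\frac{(4d)^d}{2}\|F\|-\frac4n\Big).
\end{equation}

Suppose that $\|F\|\ge\alpha$, where we may assume that $(4d)^d\alpha<1$. If $\|F\|\ge2\alpha$, then $\|\delta F\|\ge2\alpha\ge\frac{d+1}{d}\alpha$ by the basic bound. Otherwise the last factor in~\eqref{eq:finite} is at least $1-(4d)^d\alpha-4/n$. Letting $n\to\infty$ proves the theorem.
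\end{proof}

If $d\ge2$ and $\beta$ is $d$-tight, then~\eqref{eq:finite} gives $1\ge\frac{d+1}{d}\big(1-(4d)^d\beta/2\big)$. This is the lower bound in~\eqref{eq:gamma}, which for $d=1$ is immediate from $\gamma_1=1/2$.

\begin{proof}[Proof of Corollary~\ref{cor:gromov}]
Let $\alpha_1\coloneqq1/(d+1)$ and $\alpha_{j+1}\coloneqq\ph_j(\alpha_j)/(d+1-j)$, so that $\Gamma_d=\ph_d(\alpha_d)$. Fix $0<\theta<1/5$ and put $r\coloneqq\lfloor\theta d\rfloor$. Define
\[
P_j\coloneqq(d+1)d\cdots(d+2-j)\qquad\text{and}\qquad\eps_j\coloneqq\frac{j(4j)^j}{P_j}.
\]
For $j\le r$ we have $P_j\ge((1-\theta)d)^j$. Hence $\eps_j\le jq^j$, where $q=4\theta/(1-\theta)<1$. Also $\eps_j\to0$ for each fixed $j$ as $d\to\infty$. It follows that $\sum_{j\le r}\eps_j=o(1)$.

Take $d$ large, and let $\beta_j\coloneqq\frac j{P_j}\prod_{i<j}(1-\eps_i)$ for $j\le r+1$. Then $\alpha_1=\beta_1$. If $j\le r$ and $\alpha_j\ge\beta_j$, then the monotonicity of $\ph_j$ and Theorem~\ref{thm:main} give
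\[
\alpha_{j+1}\ge\frac{\ph_j(\beta_j)}{d+1-j}\ge\frac{j+1}{j}\cdot\frac{\beta_j(1-\eps_j)}{d+1-j}=\beta_{j+1}.
\]
For $j>r$ we use the basic bound. Since $P_d=(d+1)!$, we get
\[
\Gamma_d\ge\frac{\beta_{r+1}P_{r+1}}{P_d}=(1-o(1))\frac{r+1}{(d+1)!}=\frac{\theta-o(1)}{d!}.
\]
This holds for every $\theta<1/5$.
\end{proof}

\section{Proof of Theorem~\ref{thm:second}}\label{sec:second}

The loss in~\eqref{eq:H} is large when there are many parts $A_i$, that is, when the parts are small. We show that a part whose link has density below $\gamma_{d-1}$ expands well enough to cover this loss.

Throughout this section $d\ge2$, $\gamma\coloneqq\gamma_{d-1}$, $0<\eps\le1/2$ and $\eta\coloneqq1/(d(8d)^{d-1})$. We call $\kappa\in(0,\frac1{2d}]$ \emph{admissible} for $\eps$ if, for all sufficiently large $n$, every minimal $(d-1)$-graph $L$ on $n-1$ vertices with $\eta\le\|L\|\le(1-\eps)\gamma$ satisfies
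\[
d\,|\delta L|\ge(1+\kappa)\,n|L|.
\]

\begin{claim}\label{cl:kappa}
For every $\eps$ there is an admissible $\kappa$. If $d=3$, then $\kappa=\eps/3$ is admissible.
\end{claim}

\begin{proof}
By~\eqref{eq:normalize}, the graphs in question satisfy $\|\delta L\|/\|L\|=d|\delta L|/((n-d)|L|)$, and this ratio is at least $1$. If no $\kappa$ is admissible, then there is a sequence of them along which $n\to\infty$ and the ratio tends to $1$. Passing to a subsequence, $\|L\|$ tends to some $\beta\in[\eta,(1-\eps)\gamma]$. Then $\beta$ is $(d-1)$-tight and $\beta<\gamma$, a contradiction.

Let $d=3$, so that $\gamma=2/9$. If $\eps/3$ is not admissible, then we find in the same way a sequence with $\|L\|\to\beta\in[\eta,(1-\eps)\frac29]$ and $\limsup\|\delta L\|\le(1+\eps/3)\beta$. On the other hand, $\liminf\|\delta L\|\ge\ph_2(\beta')$ for every $\beta'<\beta$. By concavity, $\sqrt{1+8\beta}\le\frac53-\frac{12}5(\frac29-\beta)$. So Theorem~\ref{thm:KMS} gives
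\[
\liminf\|\delta L\|\ge\frac34\beta\big(3-\sqrt{1+8\beta}\big)\ge\beta\Big(1+\frac95\Big(\frac29-\beta\Big)\Big)\ge\Big(1+\frac{2\eps}5\Big)\beta,
\]
which is again a contradiction.
\end{proof}

\begin{lemma}\label{lem:key}
Let $\kappa$ be admissible for $\eps$, and let $n$ be sufficiently large in terms of $d$, $\eps$ and $\kappa$. Let $F$ be a minimal $d$-graph on $n$ vertices with $(8d)^d\|F\|\le2\kappa$, and put
\[
z\coloneqq\frac{\|F\|\,n}{(1-\eps)d\gamma}.
\]
Then there is a set $Z$ of at most $z$ vertices such that the family $Q$ of edges disjoint from $Z$ satisfies
\[
d\,|\delta F|\ge(n-1-z)|F|+\frac{\kappa n}{2}\,|Q|.
\]
\end{lemma}

\begin{proof}
Use the decomposition of Section~\ref{sec:main} with $c=8$. Let $\mu\coloneqq(1-\eps)\gamma\binom{n-1}{d-1}$, so that $z=|F|/\mu$. Let $s$ be the number of indices $i$ with $|A_i|\ge\mu$, and put $Z\coloneqq\{v_1,\dots,v_s\}$. Then $|Z|\le z$ and $Q=A_{s+1}\cup\dots\cup A_t\cup R$. We estimate the coboundaries of the parts separately.

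For the large parts, we have
\[
2\sum_{i<j\le s}|A_j|\le\frac2\mu\sum_{i<j\le s}|A_i||A_j|\le\frac{|H_s|^2}{\mu}\le z|F|.
\]
So~\eqref{eq:H} gives $d|\delta H_s|\ge(n-1)|H_s|-z|F|$.

For $s<i\le t$, let $L$ be the link of $v_i$ in $A_i$. By Lemma~\ref{lem:basic} (i) and (ii), it is a minimal $(d-1)$-graph on $n-1$ vertices with $|\delta L|=|\delta A_i|$. Its density is less than $(1-\eps)\gamma$ and at least $\Delta\,(d-1)!/n^{d-1}=\eta$. As $\kappa$ is admissible, $d|\delta A_i|\ge(1+\kappa)n|A_i|$.

For $R$, note that $\frac{d-1/2}{d-1}>1+\frac1{2d}\ge1+\kappa$. So~\eqref{eq:R} gives $d|\delta R|\ge(1+\kappa)n|R|$ for large $n$.

We now split off $H_s,A_{s+1},\dots,A_t$ in this order, applying~\eqref{eq:union} each time. By~\eqref{eq:cover}, the term $b(\cdot,\cdot)$ is at most $s|Q|$ in the first step and at most $|Q|$ in each of the other $t-s$ steps. Therefore
\[
d\,|\delta F|\ge(n-1)|H_s|-z|F|+\big((1+\kappa)n-2dt\big)|Q|.
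\]
Finally, \eqref{eq:t} gives $2dt\le(8d)^d\|F\|n/4\le\kappa n/2$, and the lemma follows from $|H_s|+|Q|=|F|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Both upper bounds follow from Proposition~\ref{prop:upper}. For the lower bounds, let $\kappa$ be admissible for $\eps$, and suppose that
\begin{equation}\label{eq:range}
(8d)^d\alpha\le\kappa\qquad\text{and}\qquad\alpha\le\frac{d\gamma}{8}.
\end{equation}
Put $g(x)\coloneqq x\big(1-\frac{x}{(1-\eps)d\gamma}\big)$. By~\eqref{eq:range}, $g$ is increasing on $[0,2\alpha]$.

Let $F$ be minimal with $\|F\|\ge\alpha$, and let $n$ be large. If $\|F\|\ge2\alpha$, then $\|\delta F\|\ge2\alpha\ge\frac{d+1}{d}g(\alpha)$ by the basic bound. Otherwise Lemma~\ref{lem:key} applies, and with~\eqref{eq:normalize} it gives
\[
\|\delta F\|\ge\frac{d+1}{d}\Big(g(\|F\|)-\frac1n\Big)\ge\frac{d+1}{d}\Big(g(\alpha)-\frac1n\Big).
\]
Hence, whenever~\eqref{eq:range} holds,
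\begin{equation}\label{eq:final}
\ph_d(\alpha)\ge\frac{d+1}{d}\,\alpha\Big(1-\frac{\alpha}{(1-\eps)d\gamma}\Big).
\end{equation}
By Claim~\ref{cl:kappa}, for each fixed $\eps$ this holds for all sufficiently small $\alpha$. This proves the first assertion.

For $d=3$ and small $\alpha$, take $\eps=3\cdot24^3\alpha$ and $\kappa=\eps/3$. Then $\kappa$ is admissible by Claim~\ref{cl:kappa}, and~\eqref{eq:range} holds. Since $d\gamma=2/3$, inequality~\eqref{eq:final} becomes $\ph_3(\alpha)\ge\frac43\alpha-2\alpha^2-O(\alpha^3)$.
\end{proof}

\section*{AI Declaration}
This paper and its proofs were produced by an AI system. The arguments given here involve no computer calculations.

\section*{Appendix A: Stability}

In the construction of Section~\ref{sec:prelim}, every edge meets a set $Z$ of about $\|F\|n/(d\gamma_{d-1})$ vertices. We show that a set of about this size meets almost all edges of any nearly extremal $d$-graph.

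\begin{theorem}
For every $d\ge2$ and $0<\eps\le1/2$ there are $\zeta>0$ and $n_0$ with the following property. Let $F$ be a nonempty minimal $d$-graph on $n\ge n_0$ vertices with
\[
\|F\|\le\zeta\qquad\text{and}\qquad\|\delta F\|\le(1+\zeta)\frac{d+1}{d}\|F\|.
\]
Then some set of at most $\frac{\|F\|\,n}{(1-\eps)d\gamma_{d-1}}$ vertices meets all but at most $\eps|F|$ edges of $F$.
\end{theorem}

\begin{proof}
Let $\kappa$ be admissible for $\eps$, and take $\zeta\le2\kappa/(8d)^d$. By~\eqref{eq:normalize} we have $d|\delta F|\le(1+\zeta)n|F|$. Comparing this with Lemma~\ref{lem:key} gives
\[
\frac\kappa2\,|Q|\le\Big(\zeta+\frac1n+\frac{\zeta}{(1-\eps)d\gamma_{d-1}}\Big)|F|.
\]
The right-hand side is at most $\eps\kappa|F|/2$ once $\zeta$ is small enough and $n$ is large enough. Then $|Q|\le\eps|F|$, and the set $Z$ of Lemma~\ref{lem:key} is as required.
\end{proof}

\end{document}
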